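\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\hP}{\hat{\mathsf P}}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\hX}{\hat X}
\newcommand{\CC}{\mathscr C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cc}{\mathrm c}

\begin{document}

\title{A short proof of trapping in the random conductance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

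\begin{abstract}
Biskup, Louidor, Rozinov and Vandenberg-Rodes showed that a random walk among
bounded random conductances on $\Z^d$, conditioned to be at its starting point
at a late time, spends nearly all of that time in a few traps if the return
probability is subdiffusive. Their theorem holds at some time close to the
prescribed one, and a second theorem reaches the prescribed time under a
stronger hypothesis on the decay. We give a short proof of one estimate that
contains both theorems, improves their error terms and confirms the conjecture
that no change of the time is needed. The main observation is that loops without
a long excursion from the strong component have at most diffusive total weight.
The only tools are the $\ell^2$-contractivity of reversible kernels and Doob's
maximal inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A random walk among positive, bounded, i.i.d.\ conductances scales to Brownian
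motion in almost every environment (Mathieu~\cite{Mat}, Biskup and
Prescott~\cite{BP}). Its return probabilities may nevertheless decay more slowly
than those of the simple random walk. In the known examples, the lower bound comes from paths that
enter a small region surrounded by weak edges and wait there until it is time to
go home. Biskup, Louidor, Rozinov and Vandenberg-Rodes~\cite{BLRV} proved that
such waiting is the only possible cause of slow decay. The purpose of this note
is to give a simpler proof of their result, which also yields a sharper
statement.

\subsection{Model and known facts}
Let $d\ge2$ and attach a conductance $\omega_{xy}=\omega_{yx}\in(0,1]$ to each
nearest-neighbor edge of $\Z^d$. The walk $X=(X_n)$ has transition kernel
\begin{equation}
\sP_\omega(x,y):=\frac{\omega_{xy}}{\pi_\omega(x)},
\qquad \pi_\omega(x):=\sum_{z\colon|z-x|=1}\omega_{xz},
\end{equation}
and is reversible with respect to $\pi_\omega$. We write $P_\omega^x$ and
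$E_\omega^x$ for its law and expectation when $X_0=x$, and $\PP$ for the law
of~$\omega$.

Anomalous decay was first found for the averaged return probability, by Fontes
and Mathieu~\cite{FM}. For a fixed i.i.d.\ environment, Berger, Biskup, Hoffman
and Kozma~\cite{BBHK} showed that $\sP_\omega^{2n}(0,0)$ is $O(n^{-d/2})$ in
$d=2,3$, is $O(n^{-2}\log n)$ in $d=4$ and is $o(n^{-2})$ in $d\ge5$. The bound
in $d=4$ was improved to $o(n^{-2}\log n)$ in~\cite{BLRV}. Examples
in~\cite{BBHK} and in Biskup and Boukhadra~\cite{BB} show that these rates are
optimal. Conductances with a polynomial lower tail were studied by
Boukhadra~\cite{Bou} and by Boukhadra, Kumagai and Mathieu~\cite{BKM}.

\subsection{Problems to be addressed here}
The trapping theorem~\cite[Theorem~2.3]{BLRV} is proved by estimating a sum over
a window of return times. Its conclusion therefore concerns a time $2n^\star$
in the window, rather than the given time~$2n$. The passage to $2n$
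in~\cite[Theorem~2.4]{BLRV} requires a regularity estimate for excursion
lengths, a transformation of paths and an optimization over the window. It is
informative only when the decay is well below diffusive speed.

We work at time $2n$ from the start and ask whether the loop contains an
excursion of length comparable to~$n$. If it does, then the length of that
excursion is determined by the rest of the loop, and any given length has
probability $O(n^{-2})$. If it does not, we retain this information only near
the two ends of the loop. The resulting probability is a squared $\ell^2$-norm,
and it decreases when time is added in the middle. Both cases then follow from
one moment bound and Markov's inequality.

\section{Assumptions and Results}

\subsection{Setup and assumptions}
We use the framework of~\cite{BLRV}. Fix $\alpha>0$. The \emph{strong component}
$\CC=\CC_{\infty,\alpha}(\omega)$ consists of the vertices that lie on an
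infinite self-avoiding path of edges with conductance at least~$\alpha$. Note
that $\alpha\le\pi_\omega\le2d$ on~$\CC$. The connected components of
$\Z^d\setminus\CC$ are called \emph{holes}. For $x\in\CC$, let $\cG_x$ be the
set formed by the neighbors of $x$ and the holes adjacent to~$x$. The shifts are
$(\tau_x\omega)_{yz}:=\omega_{x+y,x+z}$.

\begin{assumption}\label{A1}
The law $\PP$ is shift invariant and $\PP(0\in\CC)>0$. Under
$\PP_\alpha:=\PP(\,\cdot\,|\,0\in\CC)$, the cardinality $|\cG_0|$ has finite
moments of all orders.
\end{assumption}

In particular, all holes are finite $\PP_\alpha$-a.s. For the walk started
in~$\CC$, let $0=S_0<S_1<\cdots$ be the times of its visits to~$\CC$ and set
\begin{equation}
T_i:=S_i-S_{i-1},\qquad \hX_i:=X_{S_i}.
\end{equation}
We call the part of the path between times $S_{i-1}$ and $S_i$ the $i$-th
\emph{excursion}, even if $T_i=1$. The coarse-grained walk $\hX$ is a Markov
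chain on~$\CC$. Its kernel is denoted by~$\hP_\omega$, and
$\mathrm d_\omega(x,y):=\inf\{i\ge0\colon\hP_\omega^i(x,y)>0\}$.

\begin{assumption}\label{A2}
For each $\rho>0$ there is a $\PP_\alpha$-a.s.\ finite $C(\omega)$ such that
\begin{equation}
\hP_\omega^i(x,y)\le C(\omega)\,i^{-d/2}
\end{equation}
for all $i\ge1$ and all $x,y\in\CC$ with $\mathrm d_\omega(0,x)\le\rho i$.
\end{assumption}

Assumptions~1--4 of~\cite{BLRV} contain these two for every $\alpha$ in the
interval $(0,\alpha_0)$ considered there. They hold for all product laws
\cite[Proposition~2.1]{BLRV}.

\subsection{Results}
Let $\ell_n:=\inf\{\ell\ge1\colon S_\ell\ge2n\}$. The trapping event
of~\cite{BLRV} is
\begin{equation}
\cE^{(r)}(\theta,n):=\left\{
\begin{array}{l}
r\le\ell_n\le\theta,\text{ and one can delete $r$ of }T_1,\dots,T_{\ell_n}\\
\text{so that the others add up to at most }\theta
\end{array}\right\}.
\end{equation}
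Thus, for $\theta=o(n)$, almost all of the time is taken up by $r$ excursions,
each of which stays in one hole. Our main result is:

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{A1}--\ref{A2} hold and let $r\ge1$ be an integer.
There is a $\PP_\alpha$-a.s.\ finite $C(\omega)$ such that, whenever
$1\le\theta\le n$,
\begin{equation}\label{E:main}
P_\omega^0\bigl(\cE^{(r)}(\theta,n)^\cc,\,X_{2n}=0\bigr)
\le\frac{C(\omega)}{n^2}\sum_{\ell=1}^{2n}\ell^{1-d/2}\min\{1,\ell/\theta\}^r.
\end{equation}
In particular, if $d\ge4$, $r=\lfloor\frac d2-1\rfloor$ and
$\lambda_n(\omega):=n^{d/2}\,\sP_\omega^{2n}(0,0)$, then
\begin{equation}\label{E:cond}
P_\omega^0\bigl(\cE^{(r)}(\theta,n)\,\big|\,X_{2n}=0\bigr)
\ge1-\frac{C(\omega)}{\lambda_n(\omega)}
\begin{cases}
\log(2n/\theta),&\text{if }d=4,\\[1mm]
(n/\theta)^{d/2-2},&\text{if }d\ge5.
\end{cases}
\end{equation}
\end{theorem}

Theorem~2.3 of~\cite{BLRV} asserts \eqref{E:cond} for $\theta\le n/2$, with an
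additional factor $n/\theta$ in the error term and with $n$ on the left replaced
by some $n^\star\in[n-\theta,n]$. So \eqref{E:cond} proves that theorem with
$n^\star=n$, as predicted in~\cite[Conjecture~2.5]{BLRV}.

The same estimates also recover~\cite[Theorem~2.2]{BLRV} and its counterpart
in $d\ge5$ from~\cite{BBHK}:

\begin{theorem}\label{thm:decay}
Under Assumptions~\ref{A1}--\ref{A2}, for $\PP_\alpha$-a.e.\ $\omega$, the return
probability $\sP_\omega^{2n}(0,0)$ is $o(n^{-2}\log n)$ if $d=4$ and $o(n^{-2})$
if $d\ge5$.
\end{theorem}

Under the assumptions of~\cite{BLRV}, the origin lies in $\CC_{\infty,\alpha}$
for all small $\alpha$, so this holds for $\PP$-a.e.\ $\omega$.

\subsection{Discussion}
Theorem~\ref{thm:main} contains~\cite[Theorem~2.4]{BLRV} as well. For $d\ge5$
and $r=\lfloor\frac d2-1\rfloor$, that theorem bounds the left-hand side
of~\eqref{E:main} by $Cn^{-2}\theta^{1-d/4}$, plus $Cn^{-3}$ if $d\ge9$. We get
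the smaller quantity $Cn^{-2}\theta^{2-d/2}$. For $d=4$ it gives
$Cn^{-2}\sqrt{\log n\,\log(n/\theta)}$. This follows from our
$Cn^{-2}\log(2n/\theta)$ as long as the square root is bounded away from zero,
in particular for $\theta\le n/2$. That proviso is necessary, as the
environment $\omega\equiv1$ shows.

One may also take $r=1$ in any dimension. For $d\ge7$ the right-hand side
of~\eqref{E:main} is then at most $Cn^{-2}/\theta$. Hence a single trap takes up
time $2n-o(n)$, with conditional probability tending to one, along any sequence
on which $n^3\,\sP_\omega^{2n}(0,0)\to\infty$.

Several of our ingredients come from earlier work. The decomposition according
to the number of excursions, and the use of monotonicity to replace a fixed time
by a sum over times, are from~\cite{BBHK}. The two halves of
Lemma~\ref{lem:K} are versions of~\cite[Lemma~3.8]{BBHK}
and~\cite[Proposition~5.1(1)]{BLRV}, and the representation~\eqref{E:rep} is
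from~\cite{BLRV}; we prove both halves from one identity. The
inequality~\eqref{E:sym}, and the idea of applying Assumption~\ref{A2} to the
longest unweighted stretch of a loop, are from~\cite[Section~4]{BLRV}. The
maximal inequality in Lemma~\ref{lem:max} is due to Stein~\cite{Ste}, and we
give the martingale proof of Rota~\cite{Rot}. All of these are proved below.

What we add is Proposition~\ref{prop:short}, the case distinction built on it,
and the term-by-term bound of Proposition~\ref{prop:mom}. These replace the
ergodic theorems, the estimate for sums with a random number of terms, the
spectral calculus, the path transformation and the optimization used
in~\cite{BLRV}.

From now on we mostly drop the subscript $\omega$. The letter $c$ denotes
deterministic constants and $C$ denotes $\PP_\alpha$-a.s.\ finite random ones.
They may change from line to line and depend on $d,\alpha,r$ and on the integer
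$k$ below, but never on $n$, $\ell$ or~$\theta$.

\section{Moments of excursion lengths}
For a finite set $I$ of indices write $T_I:=\prod_{i\in I}T_i$. The goal of this
section is to show that weighting a bounded number of excursions by their
lengths does not spoil the diffusive decay of~$\hP^\ell(0,0)$. If the total time
is prescribed, one of the lengths may even be squared.

\begin{proposition}\label{prop:mom}
Fix $k\ge1$. For all $\ell,n\ge1$, all $I\subseteq\{1,\dots,\ell\}$ with
$|I|\le k$ and all $j\in I$,
\begin{align}
E^0\bigl(T_I\,;\,\hX_\ell=0\bigr)&\le C\ell^{-d/2},\label{E:mom1}\\
E^0\bigl(T_jT_I\,;\,\hX_\ell=0,\,S_\ell=2n\bigr)&\le C\ell^{-d/2}.\label{E:mom2}
\end{align}
\end{proposition}

Both weights will be absorbed by one kernel. For $x,y\in\CC$ let
$q_t(x,y):=P^x(T_1=t,\,\hX_1=y)$ and
\begin{equation}
\sK(x,y):=\sum_{t\ge1}t\,q_t(x,y)+\sup_{t\ge1}t^2q_t(x,y).
\end{equation}
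Reversing an excursion gives $\pi(x)q_t(x,y)=\pi(y)q_t(y,x)$. So
$\hP=\sum_tq_t$ and $\sK$ are both reversible with respect to~$\pi$, and they
have the same support.

\begin{lemma}\label{lem:K}
We have $\sK(x,y)\le c|\cG_x|$, and $\sK(x,y)=0$ if $|x-y|>|\cG_x|+1$.
\end{lemma}

\begin{proof}
Between its endpoints, an excursion from $x$ stays in
$\Lambda:=\cG_x\setminus\CC$. This gives the second claim. For the first, we
only need to consider $t\ge2$, because $q_1\le1$.

Let $\sQ$ be the restriction of $\sP$ to~$\Lambda$, which is a self-adjoint
contraction on $\ell^2(\Lambda,\pi)$. For $v\in\CC$ and $z\in\Lambda$ put
$h_v(z):=\sP(z,v)$. Reversing the first step of the excursion yields
\begin{equation}\label{E:rep}
\pi(x)q_t(x,y)=\langle h_x,\sQ^{t-2}h_y\rangle,\qquad t\ge2.
\end{equation}
The function $H_v:=\sum_{s\ge0}\sQ^sh_v$ is the probability of exiting $\Lambda$
at~$v$, so $0\le H_v\le1$. Therefore, for all $v,w\in\CC$,
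\begin{equation}\label{E:HH}
\sum_{s\ge0}(s+1)\langle h_v,\sQ^sh_w\rangle=\langle H_v,H_w\rangle\le2d|\cG_x|,
\end{equation}
and all terms on the left are non-negative. With $(v,w)=(x,y)$ this gives
$\sum_{t\ge2}t\,q_t(x,y)\le c|\cG_x|$. With $v=w$, keeping only the even terms
and using that $\|\sQ^sh_v\|$ is non-increasing in~$s$, it gives
\begin{equation}
(a+1)^2\|\sQ^ah_v\|^2\le\sum_{s=0}^a(2s+1)\|\sQ^sh_v\|^2\le2d|\cG_x|,
\qquad a\ge0.
\end{equation}
Now write $t-2=a+b$ with $|a-b|\le1$. By Cauchy--Schwarz, \eqref{E:rep} is at
most $\|\sQ^ah_x\|\,\|\sQ^bh_y\|\le c|\cG_x|/t^2$.
\end{proof}

Next we let the kernels act on the environment. For $f\ge0$ defined on
$\{\omega\colon0\in\CC\}$, and extended by zero elsewhere, set
$\sK f(\omega):=\sum_y\sK_\omega(0,y)f(\tau_y\omega)$. Define $\hP f$ in the
same way and let
\begin{equation}
\sM f:=\sup_{i\ge0}\hP^if.
\end{equation}
The kernels are shift covariant, so composition of these operators corresponds
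to multiplication of kernels. Let $\Q$ be the probability measure proportional
to $\pi_\omega(0)\PP_\alpha(\mathrm d\omega)$. Its density with respect to
$\PP_\alpha$ is bounded above and below. We write $\|\cdot\|_p$ for the norm of
$L^p(\Q)$ and $\cL$ for the set of $f\ge0$ with $\|f\|_p<\infty$ for all
$p<\infty$.

\begin{lemma}\label{lem:max}
For $1<p<\infty$ we have $\|\sM f\|_p\le\frac{2p}{p-1}\|f\|_p$. Both $\sM$ and
$\sK$ map $\cL$ into itself.
\end{lemma}

\begin{proof}
Sample $\omega$ from $\Q$ and put $\xi_i:=\tau_{\hX_i}\omega$. Shift invariance
of $\PP$ and reversibility of $\hP_\omega$ make $(\xi_i)$ a stationary,
reversible Markov chain with transition operator~$\hP$. Hence
\begin{equation}
N_i:=E\bigl(f(\xi_0)\,\big|\,\xi_i,\xi_{i+1},\dots\bigr)=\hP^if(\xi_i)
\quad\text{and}\quad E(N_i\,|\,\xi_0)=\hP^{2i}f(\xi_0).
\end{equation}
Since $(N_i)$ is a backward martingale, Doob's inequality bounds the $L^p$-norm
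of $\sup_iN_i$ by $\frac p{p-1}\|f\|_p$. By Jensen's inequality the same bound
holds for $\sup_i\hP^{2i}f$. Apply it also to $\hP f$ to cover the odd powers.

Lemma~\ref{lem:K} implies $\sK(0,y)\le c|\cG_0|^{d+2}(1+|y|)^{-d-1}$, and shift
invariance implies $\|f\circ\tau_y\|_{2p}\le c\|f\|_{2p}$. Summing over $y$ and
using Cauchy--Schwarz, we get
$\|\sK f\|_p\le c\,\bigl\||\cG_0|^{d+2}\bigr\|_{2p}\|f\|_{2p}$. This is finite
for $f\in\cL$ by Assumption~\ref{A1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
The probability that $(\hX_i,T_i)=(x_i,t_i)$ for $i=1,\dots,\ell$ is
$\prod_iq_{t_i}(x_{i-1},x_i)$, where $x_0=0$. It follows that both expectations
are at most
\begin{equation}
(\sA_1\cdots\sA_\ell)(0,0),\qquad\text{where}\quad
\sA_i:=\begin{cases}\sK,&i\in I,\\ \hP,&i\notin I.\end{cases}
\end{equation}
For \eqref{E:mom1}, just sum over the $t_i$. In \eqref{E:mom2}, the value of
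$t_j$ is determined by the other $t_i$; so we bound $t_j^2q_{t_j}$ by $\sK$ and
then sum over the others.

Write $\sA_1\cdots\sA_\ell=\sB\,\hP^i\,\sB'$, where $\hP^i$ is a longest run of
consecutive factors~$\hP$. Then $\ell\le k+(k+1)i$. If $\sB(0,x)>0$, then
$\mathrm d_\omega(0,x)\le\ell$, and so $\hP^i(x,y)\le C\ell^{-d/2}$ for all~$y$.
Indeed, this is Assumption~\ref{A2} with $\rho=2k+1$ when $i\ge1$, and it is
trivial when $i=0$. Let $\sB''$ be the product of the factors of $\sB'$ in the
opposite order. By reversibility, $\sB'(y,0)\le\frac{2d}\alpha\sB''(0,y)$. Thus
\begin{equation}\label{E:BB}
(\sA_1\cdots\sA_\ell)(0,0)\le C\ell^{-d/2}\,(\sB1)(\omega)\,(\sB''1)(\omega).
\end{equation}
If $\sB$ contains $s$ factors $\sK$, then $\sB1\le(\sM\sK)^s1$, and likewise
for~$\sB''$. The functions $(\sM\sK)^s1$, $s=0,\dots,k$, do not depend on $\ell$
or~$I$ and are a.s.\ finite by Lemma~\ref{lem:max}.
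\end{proof}

\section{Trapping at a prescribed time}
In this section we prove Theorem~\ref{thm:main}. To use
Proposition~\ref{prop:mom} we need an elementary fact. Let $(t_i)_{i\in J}$ be
finitely many non-negative numbers, and suppose that deleting any $k-1$ or fewer
of them leaves a sum of at least $u>0$. Then
\begin{equation}\label{E:sym}
k!\sum_{I\subseteq J,\ |I|=k}\ \prod_{i\in I}t_i\ge u^k.
\end{equation}
Indeed, the left-hand side is a sum over ordered $k$-tuples of distinct indices.
Summing out one index at a time gives a factor of at least $u$ each time.

We split the loops according to the event
\begin{equation}
\cD_n:=\Bigl\{\max_{i\le\ell_n}T_i>\frac n{2d}\Bigr\}.
\end{equation}
The first step is to show that loops outside $\cD_n$ cannot cause anomalous
decay.

\begin{proposition}\label{prop:short}
For all $n\ge1$ we have $P^0(\cD_n^\cc,\,X_{2n}=0)\le Cn^{-d/2}$.
\end{proposition}

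\begin{proof}
The event is empty if $n<2d$. Otherwise let $L:=\lfloor n/(2d)\rfloor\ge n/(4d)$
and $s:=dL\le n/2$. Call a path \emph{regular} if it does not have $L$
consecutive vertices outside~$\CC$. Let $\cA$ be the event that
$(X_0,\dots,X_s)$ is regular, and for $m\ge s$ put
\begin{equation}
a_m:=P^0\bigl(\cA,\ (X_{2m},\dots,X_{2m-s})\text{ is regular},\ X_{2m}=0\bigr).
\end{equation}
The probability in the statement is at most~$a_n$. Set
$f(x):=P^0(\cA,\,X_s=x)/\pi(x)$. The Markov property and reversal of the last
$s$ steps give, in $\ell^2(\Z^d,\pi)$,
\begin{equation}
a_m=\pi(0)\langle f,\sP^{2m-2s}f\rangle=\pi(0)\|\sP^{m-s}f\|^2.
\end{equation}
As $\sP$ is a contraction, $a_m$ is non-increasing. Every return to $0$ takes
place at one of the times $S_\ell$, and so
\begin{equation}\label{E:avg}
a_n\le\frac2n\sum_{m=s}^nP^0(\cA,\,X_{2m}=0)
\le\frac2n\sum_{\ell=1}^{2n}P^0\bigl(\cA,\,S_\ell\ge s,\,\hX_\ell=0\bigr).
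\end{equation}
On $\cA$, each excursion contains at most $L$ of the first $s=dL$ steps. If also
$S_\ell\ge s$, then deleting up to $d-1$ of $T_1,\dots,T_\ell$ leaves a sum of
at least~$L$. By \eqref{E:sym}, $d!\sum_{|I|=d}T_I\ge L^d$, where the sum has at
most $\ell^d$ terms. Markov's inequality and \eqref{E:mom1} now bound the
$\ell$-th probability in \eqref{E:avg} by $CL^{-d}\ell^{d/2}\le Cn^{-d/2}$.
\end{proof}

On $\cD_n$ we estimate each value of $\ell_n$ separately.

\begin{proposition}\label{prop:long}
For all $n,\theta\ge1$ and all $\ell\ge r$,
\begin{equation}
P^0\bigl(\cE^{(r)}(\theta,n)^\cc,\,\cD_n,\,\ell_n=\ell,\,X_{2n}=0\bigr)
\le\frac C{n^2}\,\ell^{1-d/2}\min\{1,\ell/\theta\}^r.
\end{equation}
\end{proposition}

\begin{proof}
On this event $\hX_\ell=0$, $S_\ell=2n$ and $T_j>n/(2d)$ for some $j\le\ell$.
In particular, $\sum_{j\le\ell}T_j^2\ge(n/2d)^2$. Markov's inequality and
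\eqref{E:mom2} with $I=\{j\}$ give the claim for $\ell>\theta$.

If $r\le\ell\le\theta$, then the failure of $\cE^{(r)}(\theta,n)$ implies that
deleting $T_j$ and up to $r-1$ further lengths leaves a sum larger
than~$\theta$. Applying \eqref{E:sym} to $(T_i)_{i\ne j}$ with $k=r$, we obtain
\begin{equation}
r!\sum_{|I|=r+1}\ \sum_{j\in I}T_jT_I\ge\Bigl(\frac n{2d}\Bigr)^2\theta^r.
\end{equation}
There are at most $\ell^{r+1}$ terms on the left, so Markov's inequality and
\eqref{E:mom2} give the bound $Cn^{-2}\theta^{-r}\ell^{r+1-d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\theta\le n$, the terms with $n\le\ell\le2n$ make the right-hand side of
\eqref{E:main} at least a constant multiple of $n^{-d/2}$. So
Proposition~\ref{prop:short} takes care of $\cD_n^\cc$. The event $\{\ell_n<r\}$
is also harmless. Up to time $S_r$ the walk is confined to a finite set that
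depends only on $\omega$ and~$r$, and therefore
$P^0(\ell_n<r)\le P^0(S_r\ge2n)$ decays exponentially in~$n$. Summing
Proposition~\ref{prop:long} over $r\le\ell\le2n$ proves \eqref{E:main}.

Now let $d\ge4$ and $r=\lfloor\frac d2-1\rfloor$. Then
$r+1-\frac d2\ge-\frac12$, so the terms with $\ell\le\theta$ in \eqref{E:main}
add up to at most $c\theta^{2-d/2}$. The other terms add up to at most
$c\theta^{2-d/2}$ if $d\ge5$ and to at most $c\log(2n/\theta)$ if $d=4$.
Dividing by $\sP^{2n}(0,0)=\lambda_nn^{-d/2}$ gives \eqref{E:cond}.
\end{proof}

\section{Decay in four and more dimensions}
This last section is not needed for the trapping result. It uses the fact that
the weight of a long excursion, which we have so far bounded by $\sK$, actually
tends to zero.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $\sK_n(x,y):=\sup_{t>n/(2d)}t^2q_t(x,y)$. This kernel is reversible and
bounded by~$\sK$. The holes being finite, $q_t(x,y)$ decays exponentially
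in~$t$, and so $\sK_n$ decreases to zero pointwise. By dominated convergence
$\|\sK_n1\|_2\to0$. Lemma~\ref{lem:max} and monotonicity in $n$ then show that
$\varepsilon_n:=\sM\sK_n1\to0$ a.s.

The derivation of \eqref{E:BB} for $I=\{j\}$, with $\sK_n$ in place of~$\sK$,
gives
\begin{equation}
E^0\bigl(T_j^2\,;\,T_j>\tfrac n{2d},\,\hX_\ell=0,\,S_\ell=2n\bigr)
\le C\varepsilon_n\,\ell^{-d/2}.
\end{equation}
Apply Markov's inequality, sum over $j\le\ell\le2n$ and add the bound from
Proposition~\ref{prop:short}. The result is
\begin{equation}
\sP^{2n}(0,0)\le Cn^{-d/2}+\frac{C\varepsilon_n}{n^2}\sum_{\ell=1}^{2n}\ell^{1-d/2},
\end{equation}
which implies both claims.
\end{proof}

\end{document}
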